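\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\renewcommand{\a}{\alpha}
\newcommand{\pd}{\partial}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mX}{\mathcal{X}}

\begin{document}
\title[Stability of large Benney-Luke line solitary waves]
{Asymptotic linear stability of large line solitary waves of the Benney-Luke equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove transverse spectral stability and asymptotic linear stability of
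line solitary waves of the $2$D Benney-Luke equation with parameters
$0<a<b$ for every speed $c>1$ such that $bc^2\ge 9a$. This covers all speeds
if $b\ge9a$, and all $c\ge3$ for arbitrary $0<a<b$. Earlier results, in one as
well as in two dimensions, require $c$ to be close to $1$. In place of the
KP-II approximation we use an explicit approximate solution of the eigenvalue
problem, whose error is controlled at every amplitude and every frequency.
As a consequence, the known conditional theorems on nonlinear stability
become unconditional in this range.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper concerns the stability of large line solitary waves of the
Benney-Luke equation
\begin{equation}
\label{eq:BL}
\pd_t^2\Phi-\Delta\Phi+a\Delta^2\Phi-b\Delta\pd_t^2\Phi
+(\pd_t\Phi)(\Delta\Phi)+\pd_t(|\nabla\Phi|^2)=0
\quad\text{on $\R\times\R^2$,}
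\end{equation}
an isotropic, two-way model for long water waves which goes back to
\cite{BL64}. We suppose $0<a<b$ throughout, that is, the surface tension is
weak or absent. For each $c>1$, \eqref{eq:BL} has the line solitary wave
$\Phi=\varphi_c(x-ct)$, where $\varphi_c(+\infty)=0$ and
$$q_c(x):=\varphi_c'(x)=\frac{c^2-1}{c}\sech^2\bigl(\frac{\a_cx}{2}\bigr)\,,
\quad \a_c=\sqrt{\frac{c^2-1}{bc^2-a}}\,.$$
The second variation of the energy-momentum functional at $\varphi_c$ is
infinitely indefinite, so variational methods do not apply. Stability is
studied instead in exponentially weighted spaces, following Pego and
Weinstein \cite{PW94}.
\par
In one dimension, Mizumachi, Pego and Quintero \cite{MPQ13} proved asymptotic
stability under the hypothesis that the linearized operator has no nonzero
eigenvalue in the closed right half plane. In two dimensions, Mizumachi and
Shimabukuro found a curve of resonant continuous eigenvalues through $0$, and
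proved linear \cite{MS17} and nonlinear \cite{MS20} stability under a similar
hypothesis on the rest of the spectrum. In these works the spectral hypothesis
is verified only for $c$ sufficiently close to $1$, by comparison with the
integrable KdV and KP-II equations (see \cite{APS,Miz15} for the latter).
The same comparison gives transverse stability of small line solitary waves
for water waves \cite{RS24}, the Euler-Poisson system \cite{RS25}, a
$2$D Camassa-Holm equation \cite{GLP} and $2$D FPU lattices \cite{Y26}.
For FPU chains, Herrmann and Matthies \cite{HM} treated the high energy limit.
We know of no earlier result for \eqref{eq:BL} with $0<a<b$ that verifies the
spectral hypothesis for a wave which is not small.
\par
We verify it whenever
\begin{equation}
\label{eq:range}
c>1\quad\text{and}\quad bc^2\ge 9a\,.
\end{equation}
Thus if $b\ge 9a$, every line solitary wave is stable, and for any $0<a<b$,
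every line solitary wave with $c\ge3$ is stable. One would like to remove the
second condition in \eqref{eq:range} altogether. We have not been able to do so
(see Remark~\ref{rem:gap}).
\par
Our argument is as follows. There is no unstable spectrum at high transverse
frequencies, so by continuity it suffices to exclude eigenvalues on the
imaginary axis. The eigenvalue problem is a fourth order ODE. For the KdV and
KP-II equations its solutions are products of an exponential and a quadratic
polynomial in $\tanh$ (\cite{APS,PW94}). For \eqref{eq:BL} we show that a
function of the same form leaves an explicit residual (Lemma~\ref{lem:residual}).
We insert this function in a stationary expression, as in Kohn's variational
principle \cite{Kohn}, so that the error is quadratic in the residual, and we
bound the error in a weighted space in which the ODE is always invertible. This
yields a scalar equation which every imaginary eigenvalue must satisfy, and we
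prove that it has no solution. Explicit approximate solutions with controlled
errors have been used in other mode stability problems, see e.g.\ \cite{CDG}.
\par
We close this section with notation. The spectrum of an operator $T$ is
$\sigma(T)$, and $B(X)$ is the space of bounded operators on $X$. The spaces
$L^2_\a$ and $H^k_\a$, over $\R$ or $\R^2$, consist of the functions $u$ such
that $e^{\a x}u$ belongs to $L^2$ and $H^k$, respectively.
We write $f\lesssim g$ if $f\le Cg$ for a positive constant $C$, and
$\check f(x)=f(-x)$, $f_\pm=f(\pm\infty)$.

\section{Statement of the result}
\label{sec:statement}
Let $z=x-ct$, $r_c=-cq_c$, $A=I-a\Delta$ and $B=I-b\Delta$. In the coordinates
$(z,y)$, the linearization of \eqref{eq:BL} around $\varphi_c$ is
$\pd_tu=\mL u$, where $\mL=\mL_0+V$,
\begin{gather*}
\mL_0=\begin{pmatrix} c\pd_z & 1 \\ B^{-1}A\Delta & c\pd_z\end{pmatrix}\,,
\quad
V=-B^{-1}\begin{pmatrix} 0 & 0 \\ v_{1,c} & v_{2,c}\end{pmatrix}\,,\\
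v_{1,c}=2r_c'\pd_z+r_c\Delta\,,\quad v_{2,c}=2q_c\pd_z+q_c'\,.
\end{gather*}
We consider $\mL$ in $X=H^1_\a(\R^2)\times L^2_\a(\R^2)$. Replacing $\pd_y$ by
$i\eta$, we obtain operators $\mL(\eta)=\mL_0(\eta)+V(\eta)$ in
$H^1_\a(\R)\times L^2_\a(\R)$ with domain $H^2_\a(\R)\times H^1_\a(\R)$.
\begin{theorem}
\label{thm:spectrum}
Let $0<a<b$ and $\a\in(0,\a_c)$, and suppose \eqref{eq:range}. Then
$$\sigma(\mL(\eta))\cap\{\lambda\mid\Re\lambda\ge0\}=
\begin{cases}\emptyset & \text{if $\eta\in\R\setminus\{0\}$,}\\
\{0\} & \text{if $\eta=0$.}\end{cases}$$
\end{theorem}
Two facts are known for all $c>1$ and $\a\in(0,\a_c)$. First, $0$ is an
eigenvalue of $\mL(0)$ of algebraic multiplicity $2$ (\cite[Lemma~2.1]{MPQ13}).
Second, for small $\eta$ it splits into eigenvalues $\lambda(\pm\eta)$ of
$\mL(\eta)$, where
$$\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3)\,,\quad
\lambda_1,\lambda_2>0$$
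(\cite[Theorem~2.1]{MS17}). For small $\eta_0>0$, let $\mathcal{P}(\eta_0)$ be
the projection on $X$ which acts on the Fourier mode $\eta$ as the Riesz
projection for $\{\lambda(\pm\eta)\}$ if $|\eta|\le\eta_0$, and as $0$ otherwise.
Let $\mathcal{Q}(\eta_0)=I-\mathcal{P}(\eta_0)$.
\begin{theorem}
\label{thm:decay}
Under the assumptions of Theorem~\ref{thm:spectrum}, for every sufficiently small
$\eta_0>0$ there exist positive constants $\beta$ and $C$ such that
\begin{gather}
\label{ass:H}\tag{H}
\sigma(\mL|_{\mathcal{Q}(\eta_0)X})\subset\{\lambda\mid\Re\lambda\le-\beta\}\,,\\
\notag
\sigma(\mL)\setminus\{\lambda(\eta)\mid |\eta|\le\eta_0\}
\subset\{\lambda\mid\Re\lambda\le-\beta\}\,,\\
\notag
\|e^{t\mL}\mathcal{Q}(\eta_0)\|_{B(X)}\le Ce^{-\beta t}\quad\text{for $t\ge0$.}
\end{gather}
\end{theorem}
These are the stability conclusions of \cite[Theorem~2.4]{MS17}, where they are
obtained for $c$ close to $1$. Condition \eqref{ass:H} is the spectral
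hypothesis of \cite[Theorem~2.3]{MS17} on the linear dynamics of the phase
shift, and of the main theorem of \cite{MS20}. The case $\eta=0$ of
Theorem~\ref{thm:spectrum} is the hypothesis of \cite[Theorem~2.4]{MPQ13},
since $\pd_z:H^1_\a(\R)\to L^2_\a(\R)$ is an isomorphism. Hence all three
theorems apply under \eqref{eq:range}. In particular, we have the following.
\begin{corollary}
\label{cor:nonlinear}
Let $0<a<b$ and suppose \eqref{eq:range}.
\begin{enumerate}
\item Let $\Phi$ solve \eqref{eq:BL} with
$(\Phi,\pd_t\Phi)(0)=(\varphi_c+u_1,r_c+u_2)$. If
$$\eps=\|(1+x^2+y^2)\nabla u_1\|_{H^1(\R^2)}+\|(1+x^2+y^2)u_2\|_{H^1(\R^2)}$$
is small enough, there is a function $x_0(t,y)=O(\eps)$ such that for every $R>0$,
$$(\Phi,\pd_t\Phi)(t,x+ct+x_0(t,y),y)-(\varphi_c,r_c)(x)\to0
\quad\text{as $t\to\infty$}$$
in the energy norm on $\{x>-R\}$.
\item For the one dimensional equation, $(q_c,r_c)$ is orbitally stable under
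perturbations of $(\pd_x\Phi,\pd_t\Phi)$ that are small in $H^1(\R)$, and it is
asymptotically stable in the sense of \cite[Theorem~2.4]{MPQ13}.
\end{enumerate}
\end{corollary}
\begin{remark}
\label{rem:gap}
By Theorem~\ref{thm:decay} and \cite[Theorem~2.4]{MS17}, spectral stability can
fail only if $b<9a$ and $c$ lies in a compact subinterval of $(1,3\sqrt{a/b})$.
These speeds remain open. For example, if $a=1/6$ and $b=1/2$, our result covers
$c\ge\sqrt3$. The constant $9$ enters only through the estimates of
Section~\ref{sec:neutral}, and we have no reason to think that it is optimal.
\end{remark}
The core of the paper is the next proposition, which we prove in
Sections~\ref{sec:approx} and \ref{sec:neutral}.
\begin{proposition}
\label{prop:neutral}
Under the assumptions of Theorem~\ref{thm:spectrum}, if $\lambda\in i\R$,
$\eta\in\R$ and $(\lambda,\eta)\ne(0,0)$, then $\lambda$ is not an eigenvalue
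of $\mL(\eta)$.
\end{proposition}

\section{Properties of the free operator $\mL_0$}
\label{sec:free}
In this section $0<a<b$, $c>1$ and $\a\in(0,\a_c)$ are arbitrary. The estimates
are essentially those of \cite{MPQ13} and \cite[Sections~4 and 7]{MS17}; we
include proofs of the forms that we need. On $L^2_\a$, the symbol of
$\mL_0(\eta)$ has the eigenvalues
$$\lambda_\pm(\xi,\eta)=ic(\xi+i\a)\pm i\sqrt{G}\,,\quad
G=\zeta\,\frac{1+a\zeta}{1+b\zeta}\,,\quad \zeta=(\xi+i\a)^2+\eta^2\,.$$
Since $\a<\a_c$, we have $b\a^2<1$ and
$c_\a:=\{(1-a\a^2)/(1-b\a^2)\}^{1/2}<c$. Let $\beta_\a=\a(c-c_\a)$.
\begin{lemma}
\label{lem:free}
$\Re\lambda_\pm(\xi,\eta)\le-\beta_\a$ for all $(\xi,\eta)\in\R^2$.
\end{lemma}
\begin{proof}
We have $(\Im\sqrt\zeta)^2=(|\zeta|-\Re\zeta)/2\le\a^2$. The modulus of
$\frac{1+a\zeta}{1+b\zeta}=\frac ab+\frac{1-a/b}{1+b\zeta}$ lies in
$[a/b,c_\a^2]$, and its argument lies between $0$ and $-\arg\zeta$. Therefore
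$|\arg G|\le|\arg\zeta|$ and $|\Im\sqrt G|\le c_\a|\Im\sqrt\zeta|\le\a c_\a$.
\end{proof}
Let $X_\eta$ be $H^1_\a(\R)\times L^2_\a(\R)$ with the norm
$(\|u_1\|_{H^1_\a}^2+\eta^2\|u_1\|_{L^2_\a}^2+\|u_2\|_{L^2_\a}^2)^{1/2}$, and let
$\Sigma=\{\lambda\mid\Re\lambda\ge-\beta_\a/2\}$.
\begin{lemma}
\label{lem:large}
There is an $R_0>0$ such that $(\lambda-\mL(\eta))^{-1}$ exists and is uniformly
bounded in $B(X_\eta)$ for $\lambda\in\Sigma$ and $|\lambda|+|\eta|\ge R_0$.
For each $\eta$, the set $\sigma(\mL(\eta))\cap\Sigma$ consists of finitely many
eigenvalues of finite multiplicity.
\end{lemma}
\begin{proof}
The diagonal entries of the symbol of $(\lambda-\mL_0(\eta))^{-1}$ are
$\frac12\sum_\pm(\lambda-\lambda_\pm)^{-1}$. The other two are $E$ and $-GE$, where
$$E=\frac{1}{(\lambda-\lambda_+)(\lambda-\lambda_-)}\,,\quad
2i\sqrt G\,E=\frac1{\lambda-\lambda_+}-\frac1{\lambda-\lambda_-}\,.$$
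As $1+|G|$ is comparable to $1+\xi^2+\eta^2$, Lemma~\ref{lem:free} shows that
$(\lambda-\mL_0(\eta))^{-1}$ is bounded in $B(X_\eta)$ uniformly in
$(\lambda,\eta)\in\Sigma\times\R$. By dominated convergence, it tends to $0$
strongly as $|\lambda|\to\infty$ with $\eta$ bounded. The identities
$v_{1,c}=cq_c''-c\Delta(q_c\cdot)$ and $v_{2,c}=2\pd_z(q_c\cdot)-q_c'$ show that
$V(\eta)$ is compact, is norm continuous in $\eta$, and satisfies
$\|V(\eta)\|_{B(X_\eta)}\lesssim(1+|\eta|)^{-1}$. Hence
$\|(\lambda-\mL_0(\eta))^{-1}V(\eta)\|_{B(X_\eta)}\le1/2$ for large
$|\lambda|+|\eta|$, which proves the first assertion. The second follows from
the analytic Fredholm theorem.
\end{proof}

\section{Approximate solutions of the eigenvalue problem}
\label{sec:approx}
In this section, we derive a scalar equation for imaginary eigenvalues.
We do not assume \eqref{eq:range} here.

\subsection{Reduction to an ODE}
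From now on, $x$ denotes the scaled variable $\a_cz/2$ and $\pd=d/dx$. Let
\begin{gather*}
\lambda=\frac{c\a_c}2\Lambda\,,\quad \eta=\frac{\a_c}2\nu\,,\quad
r=\frac1{c^2-1}\,,\quad s=\frac a{bc^2-a}\,,\\
\tau=\tanh x\,,\quad S=\sech^2x=1-\tau^2\,.
\end{gather*}
Then $0<s<r$, and $bc^2\ge9a$ is equivalent to $s\le1/8$.
If $\mL(\eta)u=\lambda u$, then $u_2=(\lambda-c\pd_z)u_1$ and $Tu_1=0$, where
\begin{gather*}
T=P(\pd)+12\pd S\pd-4\Lambda(S\pd+\pd S)-4\nu^2S\,,\\
P(\mu)=(\Lambda-\mu)^2(\mu^2-\nu^2-4)
+\{(\Lambda-\mu)^2-\mu^2+\nu^2\}\{s(\mu^2-\nu^2)-4r\}\,.
\end{gather*}
By complex conjugation, it is enough to consider $\Lambda=i\omega$ with
$\omega\ge0$ and $(\omega,\nu)\ne(0,0)$.
\begin{lemma}
\label{lem:roots}
The polynomial $P$ has two purely imaginary roots, counted with multiplicity,
and two roots $\pm\kappa-i\gamma$ with $\kappa\ge2$. Moreover, with
$K_1=\kappa^2-4-\nu^2-3\gamma^2-2\gamma\omega$,
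\begin{equation}
\label{eq:signs}
K_1>0\,,\quad\gamma\ge0\,,\quad\gamma(\omega^2+\nu^2)\le K_1\omega\,.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:free} for all $\a\in(0,\a_c)$, $P$ has no root with
$-2<\Re\mu<0$ as long as $\Re\Lambda\ge0$. As $\Lambda\to+\infty$, two roots tend
to $\pm\{\nu^2+4(1+r)/(1+s)\}^{1/2}$ and the other two are asymptotic to
$\Lambda/(1\pm\sqrt{s/(1+s)})$. So exactly one root satisfies $\Re\mu<0$
whenever $\Re\Lambda\ge0$. For $\Lambda=i\omega$, the roots are symmetric under
$\mu\mapsto-\bar\mu$. This proves the first assertion.
\par
Let $\mu=-\kappa-i\gamma$, $D=\Lambda-\mu$ and $\rho_0=\omega^2+\nu^2$. Then
$$F:=\mu^2-\nu^2-4=K_1+2i\gamma\bar D\,,\quad
W:=D^2-\mu^2+\nu^2=\rho_0+2i\omega D\ne0\,,$$
and $P(\mu)=0$ reads $F(D^2+sW)=4(r-s)W$. Thus
$\lambda_*\bar F=s+D^2\bar W/|W|^2$ with $\lambda_*=4(r-s)/|F|^2>0$.
Using $D^2=|D|^2+2i(\omega+\gamma)D$ and comparing the coefficients in the real
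basis $\{1,iD\}$ of $\C$, we obtain
\begin{equation}
\label{eq:rel}
\lambda_*K_1=s+\frac{\rho_0|D|^2}{|W|^2}\,,\quad
\lambda_*\gamma|W|^2=\omega|D|^2-\rho_0(\omega+\gamma)\,.
\end{equation}
In particular $K_1>0$. The second equation can be written as
$$\gamma(\lambda_*|W|^2+\rho_0)=\omega\{4+K_1+4\gamma(\omega+\gamma)\}\,.$$
Hence $\gamma=0$ if $\omega=0$, $\gamma>0$ if $0<\omega\le1$, and $\gamma\ne0$ if
$\omega>0$. By continuity, $\gamma\ge0$. Finally, \eqref{eq:rel} gives
$\lambda_*\gamma\rho_0\le\omega\rho_0|D|^2/|W|^2\le\lambda_*K_1\omega$.
\end{proof}
We fix $\mu=-\kappa-i\gamma$ and use the following notation until the end of
Section~\ref{sec:neutral}:
\begin{gather*}
d=\kappa-2\,,\quad m=\kappa+2\,,\quad K=dm\,,\quad w=d/m\,,\quad
j=3\gamma^2+2\gamma\omega\,,\\
\sigma=s\omega\,,\quad\theta=s(\omega^2+\nu^2)\,,\quad
k=\omega+2\sigma+\gamma\,,\quad\ell=\omega+3\gamma\,,\\
p=\kappa+ik\,,\quad p'=\kappa+i\ell\,,\quad
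\chi=\frac{K_1}{2\kappa+2}\,,\quad\chi_*=\frac{K}{2\kappa+2}\,,\quad
n=p'+2+\chi\,.
\end{gather*}
Note that $K=K_1+\nu^2+j>0$. The polynomial $P_\mu(t):=P(\mu+t)$ vanishes at $0$
and $2\kappa$. Computing its coefficients of $t^3$ and $t^2$, we find
$$P_\mu(t)=t(t-2\kappa)H(t)\,,\quad H(t)=(p-t)(p'-t)+K_1+\theta\,.$$
Furthermore,
\begin{gather*}
T_\mu:=e^{-\mu x}Te^{\mu x}=P_\mu(\pd)+12\pd S\pd+N_1(S\pd+\pd S)+N_0S\,,\\
N_1=-8\kappa-4p'\,,\quad N_0=8\kappa p'+16+4K_1\,.
\end{gather*}
\par
Suppose that $i\omega$ corresponds to an eigenvalue, and let $h=e^{-\mu x}u_1$.
The points $x=\pm\infty$ are regular singular points of $T$ in the variables
$e^{\mp2x}$, and $e^{\hat\a x}u_1\in L^2$ with $\hat\a=2\a/\a_c\in(0,2)$. By
Lemma~\ref{lem:roots}, $u_1$ is a multiple of the Frobenius solution with
exponent $\mu$ at $+\infty$, and grows at most polynomially at $-\infty$.
Therefore
\begin{equation}
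\label{eq:h}
\begin{gathered}
T_\mu h=0\,,\quad h=h_++\sum_{i\ge1}h_ie^{-2ix}\ \text{ near $+\infty$}\,,
\quad h_+\ne0\,,\\
\text{$h$ and its derivatives decay exponentially as $x\to-\infty$.}
\end{gathered}
\end{equation}

\subsection{The approximate solution}
Let
\begin{gather*}
U=\frac{(p+2)(\chi\bar p+\theta)}{n}\,,\quad L=(p-2)^2+U\,,\\
g=\Bigl(\tau+\frac p2\Bigr)^2+\frac U4=(1+\tau)(\tau+p-1)+\frac L4\,.
\end{gather*}
Then $g_-=L/4$ and $g_+=(L+8p)/4=(p+2)H(-2)/(4n)$. We write $H_0=H(0)$.
\begin{claim}
\label{cl:H}
We have $H(t)=(\kappa+ik_+-t)(\kappa+ik_--t)$ with real $k_\pm$, and
\begin{gather}
\label{eq:H1}
|H(t)|\ge(\kappa-\Re t)\max(|p-t|,|p'-t|)\quad\text{for $\Re t\le0$,}\\
\label{eq:H2}
|H_0|^2\ge\kappa^2(|p|^2+\ell^2+2K_1)\,,\quad
0\le\arg H_0\le\arg p+\arg p'\,,\\
\label{eq:H3}
|L+8p|\ge m|p+2|\,,\quad\kappa|p||n|\le|p+2||H_0|\,.
\end{gather}
\end{claim}
\begin{proof}
The numbers $k_\pm$ solve $(k_\pm-k)(k_\pm-\ell)=K_1+\theta\ge0$. So they are
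real, $k$ and $\ell$ lie between them, and \eqref{eq:H1} follows. For real $t$
and $u=\kappa-t$,
\begin{equation}
\label{eq:absH}
|H(t)|^2=u^4+u^2(2K_1+2\theta+k^2+\ell^2)+(K_1+\theta-k\ell)^2\,.
\end{equation}
This and $H_0=pp'+K_1+\theta$ give \eqref{eq:H2}. Since $\chi\le2\kappa$, we have
$|n|^2\le m^2+\ell^2+2K_1$. Together with \eqref{eq:absH} for $t=-2$ and $t=0$,
this implies \eqref{eq:H3}.
\end{proof}
Let $\tau_\pm=(1\pm\tau)/2$, and let $\mX[f]=S^{-1}T_\mu f$.
\begin{lemma}
\label{lem:residual}
We have $\mX[g]=-\Omega S+2\Xi\tau_-$, where $n\Xi=-\kappa\chi\Omega-iY$ and
$\Omega$, $Y$ are the real numbers
\begin{align*}
\Omega&=(2-6s)\nu^2+(2+10s+24s^2)\omega^2\,,\\
Y&=8(\kappa-1)(\sigma-\gamma)\theta+4\kappa^2\chi(\omega+3\sigma)
+2\chi k\{\omega^2+\sigma\omega+2\gamma\omega+6\gamma\sigma-(1+s)\nu^2\}\,.
\end{align*}
Moreover, with $N_2=2(\kappa-1)\{(p+2)(p'-2)+K_1+\theta\}+4K_1$,
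\begin{equation}
\label{eq:Xy2}
\mX[\tau_-^2]=2mH(-4)\tau_-\tau_++N_2\tau_-^2-48(p+2)\tau_-^2\tau_+\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $P_\mu(t)=t^4+P_3t^3+P_2t^2+P_1t$ with $P_3=-(p+p'+2\kappa)$,
$P_2=H_0+2\kappa(p+p')$ and $P_1=-2\kappa H_0$. Since $\pd\tau=S$,
\begin{align*}
\mX[1]&=N_0-2N_1\tau\,,\\
\mX[\tau]&=P_1-2P_3+2N_1+(N_0-2P_2-32)\tau+(6P_3-4N_1)\tau^2+24\tau^3\,,\\
\mX[S]&=N_0-2P_2-8+(16P_3-2P_1-6N_1)\tau+(6P_2+24-N_0)\tau^2+24p\tau^3\,.
\end{align*}
These give \eqref{eq:Xy2}, because $4\tau_-^2=2-2\tau-S$. Next,
$g=-S+p\tau+\text{const}$. Hence the cubic term of $\mX[g]$ vanishes, and the
coefficient of $\tau^2$ is
$$2K-2K_1-6\theta+6k^2-4k\ell=\Omega\,.$$
The values at $\tau=1$ and $\tau=-1$ are
\begin{gather*}
-2(\kappa+1)(p+2)H(-2)+8(\kappa+1)ng_+=0\,,\\
-2(\kappa-1)(p-2)H(2)+\{2(\kappa-1)(p'-2)+K_1\}L\,.
\end{gather*}
Call the latter $2\Xi$. Multiplying by $n$ and expanding, we find
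$$n\Xi=-\kappa\chi\Omega
-i\bigl[4(\kappa-1)(k-\ell)\theta
+2\chi\{\kappa^2(3k-\ell)+k(k\ell-\nu^2-j-\theta)\}\bigr]\,,$$
and the bracket equals $Y$.
\end{proof}

\subsection{The error estimate}
The weight in the next lemma is stronger than $e^{-\mu x}$ can compensate for
at $-\infty$, so the estimate holds whether or not $i\omega$ is an eigenvalue.
\begin{lemma}
\label{lem:volterra}
For $f\in H^4_4(\R)$, we have
$4m(\kappa+4)^2\|f\|_{L^2_4}\le\|T_\mu f\|_{L^2_4}$.
\end{lemma}
\begin{proof}
We can write $T_\mu f=P_\mu(\pd)f+N(\pd)(Sf)-(12\pd+N_1)(S'f)$, where
\begin{gather*}
N(t)=8(\kappa-t)(p'-t)+4t(t-2\kappa)+16+4K_1\,,\\
12t+N_1=-4(p'-t)-8(\kappa-t)\,.
\end{gather*}
On the line $\Re t=-4$, we have $|t(t-2\kappa)|\ge8m$ and
$|\kappa-t|\le\frac{\kappa+4}{8m}|t(t-2\kappa)|$. By \eqref{eq:H1} and
$16+4K_1\le4\kappa^2$, it follows that $|P_\mu|\ge8m(\kappa+4)^2$ and
\begin{gather*}
\Bigl|\frac N{P_\mu}\Bigr|\le\frac1m+\frac4{(\kappa+4)^2}
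+\frac{\kappa^2}{2m(\kappa+4)^2}\le\frac14+\frac19+\frac1{32}\,,\\
\Bigl|\frac{12t+N_1}{P_\mu}\Bigr|\le\frac3{2m(\kappa+4)}\le\frac1{16}\,.
\end{gather*}
The sum of these two bounds is less than $1/2$, and $|S|,|S'|\le1$.
The lemma now follows from the Plancherel theorem.
\end{proof}
Let $Z=|\Omega|+|\Xi|$ and
$$C_1=\frac{4(p-4/5)}{3\kappa pH_0}\,,\quad
C_2=\frac{4(2p-1)}{3\kappa pH_0}\,.$$
\begin{proposition}
\label{prop:scalar}
If $i\omega$ corresponds to an eigenvalue of $\mL(\eta)$, then
\begin{equation}
\label{eq:scalar}
L=-C_1\Omega+C_2\Xi+e\,,\quad
|e|\le\frac Z{\kappa|H_0||L+8p|}\Bigl(2|L|+\frac{64Z}{3m(\kappa+4)^2}\Bigr)\,.
\end{equation}
\end{proposition}
\begin{proof}
For functions which converge exponentially at $\pm\infty$ together with their
derivatives, let
$$\mG(f_1,f_2)=\int_\R(T_\mu f_1)\check f_2\,dx+P_1(f_1)_-(f_2)_+\,.$$
Since $S$ is even, integration by parts shows that $\mG$ is symmetric; the only
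boundary term comes from $P_1\pd$. Let $h$ be as in \eqref{eq:h}, normalized by
$h_+=g_+$. Then $\mG(h,\cdot)=0$.
\par
First, we will show
\begin{equation}
\label{eq:Ggg}
|\mG(g,g)|\le\frac{8Z^2}{3m(\kappa+4)^2}\,.
\end{equation}
Let $g_1=g+c_1\tau_-^2$ with $c_1=(2\Omega-\Xi)/(mH(-4))$. By
Lemma~\ref{lem:residual},
$$\mX[g_1]=\tau_-^2\{2\Xi+c_1N_2-48c_1(p+2)\tau_+\}\,.$$
We have
$$|(p+2)(p'-2)+K_1+\theta|^2
=K^2+2K(K_1+\theta)+(K_1+\theta-k\ell)^2+m^2\ell^2+d^2k^2\,,$$
which is at most $|H(-4)|^2$ by \eqref{eq:absH}. With \eqref{eq:H1}, this yields
$$\frac{|N_2|+48|p+2|}{m|H(-4)|}\le
\frac1m\Bigl(2\kappa-2+\frac{4K}{(\kappa+4)^2}+\frac{48}{\kappa+4}\Bigr)
\le\frac52\,.$$
Thus $|\mX[g_1]|\le5Z\tau_-^2$. Near $+\infty$, the function $f=g_1-h$ is a
power series in $e^{-2x}$ without constant term, and $T_\mu f=O(e^{-6x})$.
Since $P_\mu(-2)P_\mu(-4)\ne0$, we have $f=O(e^{-6x})$, so $f\in H^4_4$. By
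Lemma~\ref{lem:volterra} and $\|S\tau_-^2\|_{L^2_4}^2=4/21$,
$$|\mG(g_1,g_1)|=|\mG(f,f)|\le\|T_\mu f\|_{L^2_4}\|f\|_{L^2_4}
\le\frac{25Z^2}{21m(\kappa+4)^2}\,.$$
Since $S\,dx=d\tau$,
$$|\mG(g_1,g_1)-\mG(g,g)|
=\Bigl|c_1\int_{-1}^1\mX[g+g_1]\tau_+^2\,d\tau\Bigr|
\le\frac{2Z}{m(\kappa+4)^2}\Bigl(\frac25+\frac13\Bigr)Z\,.$$
As $25/21+22/15<8/3$, we obtain \eqref{eq:Ggg}.
\par
On the other hand, Lemma~\ref{lem:residual} gives
$$\mG(g,g)=\frac43\Bigl\{-\Omega\Bigl(p-\frac45\Bigr)+\Xi(2p-1)\Bigr\}
+\frac L4\Bigl(-\frac43\Omega+2\Xi\Bigr)-\frac{\kappa H_0}8L(L+8p)\,.$$
This is equivalent to the equation in \eqref{eq:scalar} with
$$e=\frac{\frac43L\{-\Omega(1+\frac4{5p})+\Xi(1+\frac1p)\}-8\mG(g,g)}
{\kappa H_0(L+8p)}\,.$$
The bound on $e$ follows from \eqref{eq:Ggg} and $|p|\ge2$.
\end{proof}

\section{Non-existence of neutral modes}
\label{sec:neutral}
In this section, we suppose $s\le1/8$ and show that \eqref{eq:scalar} is
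impossible. For $k^2\ge K$ we compare moduli, and for $k^2\le K$ we compare
real or imaginary parts. Decimal numbers are exact rational constants. The
elementary inequalities that we need are collected in Appendix~\ref{sec:ap}.
\begin{claim}
\label{cl:par}
We have $\frac45k\le\ell\le3k$, $\theta\le s\nu^2+0.08k^2$ and
\begin{gather}
\label{eq:Om}
0\le\Omega\le(2-6s)\nu^2+\tfrac73(k-\gamma)^2\,,\qquad
\Omega\le2(K+k^2)\ \text{ if $k^2\le K$,}\\
\label{eq:Y}
0\le Y\le\chi k(4.4\kappa^2+2k^2)+(\kappa-1)k(0.1\nu^2+0.064k^2)\,,\\
\label{eq:Y2}
Y\le\chi_*k(4.4\kappa^2+2k^2)+0.064(\kappa-1)k^3\,.
\end{gather}
\end{claim}
\begin{proof}
Since $k-\gamma=(1+2s)\omega$, we have $\sigma\le k/10$,
$\sigma\omega\le0.08k^2$ and $\omega+3\sigma\le1.1k$. Also
$2+10s+24s^2\le(1+2s)^2\min(\frac73,2+6s)$. These prove everything up to
\eqref{eq:Om}. With $\omega^2+\sigma\omega+2\gamma\omega+6\gamma\sigma\le k^2$,
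they prove the upper bound in \eqref{eq:Y}, and \eqref{eq:Y2} follows from
$K_1+\nu^2\le K$. By \eqref{eq:signs}, $\gamma\theta\le\sigma K_1$ and
$k\nu^2\le\frac54\omega\nu^2+K_1\omega\le\frac54\kappa^2\omega$. Hence
$$Y\ge\kappa^2\chi\bigl\{-16\sigma+4(\omega+3\sigma)
-\tfrac{45}{16}\omega\bigr\}\ge0\,.\qedhere$$
\end{proof}
Let $\rho=(\kappa^2+\frac85k^2)^{1/2}$. By \eqref{eq:H2}, we have
$|H_0|\ge\kappa\rho\ge\kappa|p|$. Using \eqref{eq:A1}, we obtain
\begin{equation}
\label{eq:C}
|C_1|\le\min\Bigl(\frac5{3\kappa^2m},\frac4{3\kappa^2\rho}\Bigr)\,,\quad
|C_2|\le\min\Bigl(\frac4{\kappa^2m},\frac8{3\kappa^2\rho}\Bigr)\,.
\end{equation}

\subsection{The case $k^2\ge K$}
\begin{lemma}
\label{lem:high}
If $k^2\ge K$, then \eqref{eq:scalar} does not hold.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:scalar}. First, we will estimate $\Xi$ and $e$. Since
$\nu^2\le K-K_1$ and $k^2\ge K$, \eqref{eq:Om} implies
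$\chi\Omega\le\frac73\chi_*k^2$. Using \eqref{eq:Y2} and
$$\bigl(\tfrac73\kappa k\bigr)^2+(4.4\kappa^2+2k^2)^2
\le\bigl(4.4\kappa^2+\tfrac83k^2\bigr)^2\,,$$
we have
\begin{equation}
\label{eq:Xi-high}
|\Xi|\le\frac k{|n|}\Bigl\{\frac{K(2.2\kappa^2+\frac43k^2)}{\kappa+1}
+\frac{\kappa-1}{15}k^2\Bigr\}\,.
\end{equation}
Note that $|n|^2\ge m^2+0.64k^2$. Hence $\rho|n|\ge\kappa m+k^2$, and
\eqref{eq:C} and \eqref{eq:Xi-high} give
$$|C_2\Xi|\le(T_*+0.008)k^2\,,\quad
T_*=\frac{8K(2.2\kappa^2+\frac43k^2)}{3\kappa^2(\kappa+1)k(\kappa m+k^2)}\,.$$
Here the second term of \eqref{eq:Xi-high} contributes at most
$4(\kappa-1)k^2/(45\kappa^2\sqrt{\kappa m})\le0.008k^2$.
Next, we use $|n|\ge m$ and $2k\le\kappa+k^2/\kappa$ for the term $2.2\kappa^2$
in \eqref{eq:Xi-high}, and $|n|\ge0.8k$ for the other terms. By \eqref{eq:Om} and
\eqref{eq:A3},
$$Z\le1.4\kappa K+(3\kappa-3.5)k^2\le(4.4\kappa-3.5)k^2\,.$$
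Let $\delta=Z/(\kappa|H_0||L+8p|)$. By \eqref{eq:H3}, the denominator is at least
$\kappa^2m(\kappa m+1.25k^2)$. Thus \eqref{eq:A4} shows that $\delta\le1/8$, that
$\delta\le0.075$ if $k\le3$, and that $|e|\le\delta(2|L|+0.86k^2)$. Consequently,
\begin{equation}
\label{eq:L-high}
|L|\le\frac{(2-6s)|C_1|\nu^2+(\frac73|C_1|+T_*+0.008+0.86\delta)k^2}{1-2\delta}\,.
\end{equation}
\par
Next, we will estimate $U$. Let $\rho_1=|p+2|/|n|$. From
$|n|^2\ge m^2+0.64k^2$ we have $\rho_1\le5/4$, $\rho_1\le1.08$ if $k\le3$, and
$$|p|\rho_1\le\Bigl(\kappa^2+\frac{25}{16}k^2\Bigr)^{1/2}
\le\kappa+\frac{25k^2}{32\kappa}\,.$$
Therefore
\begin{equation}
\label{eq:U-high}
|U|\le\rho_2K_1+\tfrac54s\nu^2+0.08\rho_1k^2\,,\quad
\rho_2=\frac1{2\kappa+2}\Bigl(\kappa+\frac{25k^2}{32\kappa}\Bigr)\ge\frac13\,.
\end{equation}
\par
We insert \eqref{eq:L-high} and \eqref{eq:U-high} in
$d^2+k^2=|p-2|^2\le|U|+|L|$. Since $|C_1|\le5/48$, the total coefficient of
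$\nu^2$ is at most $\frac5{18}+\frac5{12}s\le\rho_2$. So the terms containing
$K_1$ and $\nu^2$ add up to at most $\rho_2K$, and
$$\rho_2K-d^2=K\Bigl(\frac\kappa{2\kappa+2}-w\Bigr)
+\frac{25K}{64\kappa(\kappa+1)}k^2\,.$$
If the first term on the right is nonnegative, which is the case for $K\le9$,
then $\rho_2K-d^2\le0.35k^2$ by \eqref{eq:A2}. Otherwise
$\rho_2K-d^2\le\frac{25}{64}k^2$. If $k\le3$, then \eqref{eq:C} and
\eqref{eq:A5} give
$$1\le0.35+0.087+\frac{0.408+0.86\cdot0.075}{0.85}<1\,.$$
If $k\ge3$, then $\frac73|C_1|\le0.726/\kappa^2$ by \eqref{eq:C}, and
\eqref{eq:A5} gives
$$1\le\frac{25}{64}+0.1+\frac{0.268+0.86/8}{0.75}<1\,.$$
Both are contradictions.
\end{proof}

\subsection{The case $k^2\le K$}
Multiplying \eqref{eq:scalar} by $n/(p+2)$, we obtain
\begin{gather}
\label{eq:scalar1}
L_1=-\Omega\Phi_1-iY\Phi_2+e_1\,,\\
\notag
L_1=\frac{nL}{p+2}\,,\quad\Phi_0=\frac{nC_1}{p+2}\,,\quad
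\Phi_2=\frac{C_2}{p+2}\,,\quad\Phi_1=\Phi_0+\kappa\chi\Phi_2\,,\quad
e_1=\frac{ne}{p+2}\,.
\end{gather}
Let $M=|p+2|^2=m^2+k^2$. Since $n=p+2+\chi+i(\ell-k)$ and
$\frac{(p-2)^2}{p+2}=p-6+\frac{16}{p+2}$,
\begin{align}
\label{eq:ReL}
\Re L_1&=\theta+d^2-k^2+\chi\Bigl(2\kappa-6+\frac{16m}M\Bigr)
+k(k-\ell)\Bigl(1-\frac{16}M\Bigr)\,,\\
\label{eq:ImL}
\Im L_1&=2dk-\frac{16\chi k}M+\frac{\ell-k}m\Bigl(d^2-\frac{16k^2}M\Bigr)\,.
\end{align}
By \eqref{eq:H3}, \eqref{eq:C} and \eqref{eq:A1},
\begin{equation}
\label{eq:Phi}
|\Phi_0|\le\frac5{3\kappa^2m}\,,\quad|\Phi_2|\le\frac4{\kappa^2m^2}\,.
\end{equation}
\begin{claim}
\label{cl:e1}
If $k^2\le K$ and \eqref{eq:scalar} holds, then $|e_1|\le4.5(K+k^2)^2/m^4$.
\end{claim}
\begin{claim}
\label{cl:phase}
Let $k^2\le K$. Then
$$\Im\Phi_1\ge-\frac{2k+\ell}{2m^2}\,,\quad\Re\Phi_2\ge-\frac2{3\kappa^3m}\,.$$
If $k\le2.5w$, then $\Re\Phi_1\ge0$ and $\Im\Phi_2\le0$.
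\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:e1}]
Let $R=K+k^2$. By \eqref{eq:Y2} and $k\le R/(2\sqrt K)$,
$$Y\le\chi_*k(4.6\kappa^2+2k^2)\le\chi_*R\,\frac{2.3\kappa^2+K}{\sqrt K}\,.$$
With $\Omega\le2R$ and \eqref{eq:A6}, this gives
$|n\Xi|\le m(2d+\frac18)R$. Hence $Z\le(2d+\frac{17}8)R$, and by \eqref{eq:Phi},
$$|L_1|\le|\Phi_0|\Omega+|\Phi_2||n\Xi|+|e_1|
\le\frac{(8d+23/6)R}{\kappa^2m}+|e_1|\,.$$
By \eqref{eq:H3} and \eqref{eq:scalar},
$$|e_1|\le\delta_1\Bigl(2|L_1|+\frac{64Z}{3m(\kappa+4)^2}\Bigr)\,,\quad
\delta_1=\frac Z{\kappa^3m^2}\,.$$
Since $R\le2K$, \eqref{eq:A7} shows that $\delta_1\le0.075$ and
$0.85|e_1|\le3.8R^2/m^4$.
\end{proof}
\begin{proof}[Proof of Claim~\ref{cl:phase}]
Let $\vartheta=\frac km+\frac{k+\ell}\kappa$. Since
$\arg p\le\arg(2p-1)\le\arg p+\arg(p+2)$, \eqref{eq:H2} implies
\begin{equation}
\label{eq:argPhi2}
-\vartheta\le\arg\Phi_2\le0\,.
\end{equation}
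Here and below, the argument of a product is the sum of the arguments of its
factors. We have $\arg(p-\frac45)-\arg p\ge0.8k/|p|^2$ and
$$\arg p'-\arg n\le\ell\Bigl(\frac1\kappa-\frac1{m+\chi}\Bigr)\le\frac\ell m\,,$$
because $2\chi\le K$. As $|p|^2\le2\kappa^2-4$, it follows that
$$-\arg\Phi_0\le\frac km\Bigl(1+\frac m\kappa-\frac{0.4m}{\kappa^2-2}\Bigr)
+\frac\ell m\le\frac{2.4k+\ell}m\,.$$
The last step is equivalent to $\kappa^3-4\kappa^2+10\ge0$, which is true. Since
$\arg\Phi_0<\pi$, \eqref{eq:Phi} and \eqref{eq:argPhi2} give
\begin{align*}
-\Im\Phi_1&\le\frac{5(2.4k+\ell)}{3\kappa^2m^2}
+\frac{2d\vartheta}{\kappa(\kappa+1)m}\\
&=\frac1{m^2}\Bigl\{\frac{4(\kappa-1)}{\kappa^2}k
+\Bigl(\frac5{3\kappa^2}+\frac{2K}{\kappa^2(\kappa+1)}\Bigr)\ell\Bigr\}
\le\frac{2k+\ell}{2m^2}\,.
\end{align*}
For the coefficient of $\ell$, we have used
$3\kappa^3-9\kappa^2-10\kappa+38>0$.
\par
Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the arguments of $p+2$ and
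$\kappa+ik_\pm$, and let $\psi=-\arg\Phi_2$. Then
$0\le\psi\le\sum\vartheta_i<3\pi/2$ and
$|\Phi_2|\le\frac8{3\kappa^3m}\prod\cos\vartheta_i$. By the concavity of
$\log\cos$, $\prod\cos\vartheta_i\le\cos^3(\psi/3)$. Since
$-\cos\psi\cos^3(\psi/3)\le1/4$ on $[0,3\pi/2]$, we obtain the bound on
$\Re\Phi_2$.
\par
Finally, $|\arg\Phi_0|$ and $\vartheta$ are at most $5k/\kappa$, because
$\ell\le3k$. If $k\le2.5w$, then $5k/\kappa\le12.5d/(\kappa m)<\pi/2$. The last
assertion follows from this and \eqref{eq:argPhi2}.
\end{proof}
\begin{lemma}
\label{lem:low}
If $k^2\le K$, then \eqref{eq:scalar} does not hold.
\end{lemma}
\begin{proof}
Suppose \eqref{eq:scalar}, and let $\upsilon=k^2/K$. Note that $4/m=1-w$ and
$K=m^2w$.
\par
First, let $k\le2.5w$. Then $\upsilon\le\frac{25}{64}w(1-w)^2\le0.058$ and
$M\le1.025m^2$. The coefficient of $\chi$ in \eqref{eq:ReL} is positive and
$k-\ell\ge-2k$, so
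$$\Re L_1\ge d^2-k^2\Bigl(3-\frac{31}{m^2}\Bigr)
\ge d^2\Bigl\{1-\frac{6.25}{m^2}\Bigl(3-\frac{31}{m^2}\Bigr)\Bigr\}
\ge0.54d^2\,.$$
On the other hand, \eqref{eq:scalar1} and Claims~\ref{cl:par}, \ref{cl:e1} and
\ref{cl:phase} give $\Re L_1\le|e_1|\le0.32d^2$. This is impossible, since $d>0$.
\par
Next, let $2.5w\le k\le\sqrt K$, and let $\delta_2=\max(\ell/k-1,0)\in[0,2]$.
Since $\ell-k=2(\gamma-\sigma)$, we have $k-\gamma\le(1-\delta_2/2)k$ and
$\delta_2k^2\le j$. By \eqref{eq:ImL},
\begin{equation}
\label{eq:low1}
\frac{m^2}k\Im L_1\ge2mK-\frac83K_1-4\delta_2k^2-\frac{md^2}5\,.
\end{equation}
By \eqref{eq:scalar1} and Claim~\ref{cl:phase},
\begin{equation}
\label{eq:low2}
\frac{m^2}k\Im L_1\le\frac{3+\delta_2}2\Omega+\frac{2mY}{3\kappa^3k}
+\frac{m^2}k|e_1|\,.
\end{equation}
By \eqref{eq:Om} and $\delta_2\nu^2\le\delta_2k^2+2(K-k^2)$,
$$\frac{3+\delta_2}2\Omega\le(3+\delta_2)\nu^2
+\frac72\Bigl(1-\frac{\delta_2}2\Bigr)k^2
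\le3\nu^2+2K+\frac32k^2-\frac34\delta_2k^2\,.$$
By \eqref{eq:Y}, $m(6.4\kappa^2-8)\le3\kappa^3(\kappa+1)$ and
$2m(\kappa-1)\le\kappa^3$,
$$\frac{2mY}{3\kappa^3k}\le K_1+0.034\nu^2+0.022K\,.$$
We combine these with \eqref{eq:low1} and \eqref{eq:low2}. Since
$\frac{11}3K_1+3.034\nu^2+3.25j\le\frac{11}3K$, we obtain
$$2mK\le5.7K+1.5k^2+\frac{md^2}5+\frac{m^2}k|e_1|\,.$$
By Claim~\ref{cl:e1}, this implies
\begin{equation}
\label{eq:low3}
8\le(1-w)\Bigl\{5.7+1.5\upsilon+\frac{4.5w(1+\upsilon)^2}k\Bigr\}+0.8w\,.
\end{equation}
For fixed $\kappa$, the right hand side is convex in $k$, so it suffices to look
at the end points. At $k=2.5w$, the expression in braces is at most
$5.787+1.8\cdot1.058^2<7.81$. At $k=\sqrt K=m\sqrt w$, the right hand side is at most
$$7.2-6.4w+4.5\sqrt w\le7.2+\frac{4.5^2}{25.6}<8\,.$$
Thus \eqref{eq:low3} is false.
\end{proof}
Proposition~\ref{prop:neutral} follows from Proposition~\ref{prop:scalar} and
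Lemmas~\ref{lem:high} and \ref{lem:low}.

\section{Proof of Theorems~\ref{thm:spectrum} and \ref{thm:decay}}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $\mathcal N(\eta)$ be the total multiplicity of the eigenvalues of
$\mL(\eta)$ in $\{\Re\lambda>0\}$. By Lemma~\ref{lem:large}, these eigenvalues
lie in a fixed disk, and $\mathcal N(\eta)=0$ for $|\eta|\ge R_0$. The operator
$\mL(\eta)-\mL(0)$ is bounded and norm continuous in $\eta$. By
Proposition~\ref{prop:neutral}, $\mathcal N$ is therefore locally constant on
$\R\setminus\{0\}$, and so it vanishes there. An eigenvalue of $\mL(0)$ in
$\{\Re\lambda>0\}$ would persist for small $\eta\ne0$. Hence $\mathcal N(0)=0$.
The imaginary axis is covered by Proposition~\ref{prop:neutral} and
Lemma~\ref{lem:large}.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Theorem~\ref{thm:spectrum} and Lemma~\ref{lem:large}, there is a
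$\beta_1\in(0,\beta_\a/2)$ such that $0$ is the only point of $\sigma(\mL(0))$ in
$\{\Re\lambda\ge-\beta_1\}$. Its multiplicity is $2$. Hence if $\eta_0$ is small
and $|\eta|\le\eta_0$, the spectrum of $\mL(\eta)$ in this half plane consists of
$\lambda(\pm\eta)$. Let $\Pi(\eta)$ be the corresponding Riesz projection. Then
$(\lambda-\mL(\eta))^{-1}(I-\Pi(\eta))$ extends continuously to
$\{\Re\lambda\ge-\beta_1,\ |\eta|\le\eta_0\}$, and it is bounded there by
Lemma~\ref{lem:large}.
\par
By Theorem~\ref{thm:spectrum} and compactness, there is a $\beta\in(0,\beta_1)$
such that $(\lambda-\mL(\eta))^{-1}$ exists and is bounded for
$\Re\lambda\ge-\beta$, $|\lambda|\le R_0$ and $\eta_0\le|\eta|\le R_0$. Combining
these bounds with Lemma~\ref{lem:large} and the Plancherel theorem in $y$, we see
that the resolvent of $\mL|_{\mathcal{Q}(\eta_0)X}$ exists and is uniformly
bounded on $\{\Re\lambda\ge-\beta\}$. This proves \eqref{ass:H}, and the decay
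estimate follows from the Gearhart-Pr\"uss theorem \cite{Pr84}. On
$\mathcal P(\eta_0)X$, the operator $\mL$ is bounded and its spectrum is
$\{\lambda(\eta)\mid|\eta|\le\eta_0\}$. This proves the remaining assertion.
\end{proof}

\appendix
\section{Miscellaneous elementary inequalities}
\label{sec:ap}
\begin{claim}
Let $\kappa\ge2$ and $k\ge0$, and let $d$, $m$, $K$, $w$, $p$ and $T_*$ be the
functions of $(\kappa,k)$ defined above. Then
\begin{gather}
\label{eq:A1}
\frac{|p-4/5|}{|p|^2}\le\frac5{4m}\,,\quad\frac{|p-1/2|}{|p|^2}\le\frac3{2m}\,,\\
\label{eq:A2}
\frac\kappa{2\kappa+2}-w+\frac{25K}{64\kappa(\kappa+1)}\le0.35\,,\\
\label{eq:A3}
2K+\frac{1.1\kappa^3d}{\kappa+1}\le1.4\kappa K\,,\quad
\frac73+\frac{1.1\kappa d+\frac53K}{\kappa+1}+\frac{\kappa-1}{12}\le3\kappa-3.5\,,\\
\label{eq:A4}
\frac{1.4\kappa K+(3\kappa-3.5)k^2}{\kappa^2m(\kappa m+1.25k^2)}\le
\begin{cases}1/8&\text{for all $k$,}\\0.075&\text{for $k\le3$,}\end{cases}
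\qquad\frac{64(4.4\kappa-3.5)}{3m(\kappa+4)^2}\le0.86\,,\\
\label{eq:A5}
\begin{aligned}
\frac{35}{9\kappa^2m}+T_*&\le0.4&&\text{if $0<K\le k^2\le9$,}\\
\frac{0.726}{\kappa^2}+T_*&\le0.26&&\text{if $k^2\ge\max(K,9)$,}
\end{aligned}\\
\label{eq:A6}
\frac d{2\kappa+2}\Bigl\{4\kappa^2+\frac{(2.3\kappa^2+K)^2}K\Bigr\}^{1/2}
\le2d+\frac18\quad\text{if $K>0$,}\\
\label{eq:A7}
\begin{gathered}
\frac{2d(2d+\frac{17}8)}{\kappa^3m}\le0.075\,,\\
\frac{m(2d+\frac{17}8)}{\kappa^3}
\Bigl\{\frac{16d+\frac{23}3}{\kappa^2}
+\frac{64(2d+\frac{17}8)}{3(\kappa+4)^2}\Bigr\}\le3.8\,.
\end{gathered}
\end{gather}
\end{claim}
\begin{proof}
For $c_0>0$, the function $(u-c_0)/u^2$ is at most $1/(4c_0)$ and decreases for
$u\ge2c_0$. We apply this with $u=|p|^2$. For the first inequality of
\eqref{eq:A1}, $c_0=\frac85\kappa-\frac{16}{25}$. If $\kappa\le4$, then
$c_0\ge\frac4{25}m^2$. If $\kappa\ge4$, the maximum is at $k=0$, and
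$(\kappa-\frac45)m\le\frac54\kappa^2$. For the second, the maximum is at $k=0$,
and $(\kappa-\frac12)m\le\frac32\kappa^2$.
\par
The left hand side of \eqref{eq:A2} equals
$$\frac{1+w}{3+w}-w+\frac{25w}{8(1+w)(3+w)}
\le\frac13-\frac{7w}9+\frac{25w}{24+32w}\,,$$
and this is less than $0.35$ because $0.4-5.8w+24w^2>0$.
\par
The inequalities \eqref{eq:A3} follow from
$\kappa^3\le(\kappa-\frac43)m(\kappa+1)$ and
$\frac{17d}{30(3+d)}\le\frac1{12}+0.15d$, respectively.
\par
The first quotient in \eqref{eq:A4} is monotone in $k^2$. At $k=0$ it is at most
$1.4/32$. At $k=\infty$ the bound $1/8$ is equivalent to
$d(1+10d+1.25d^2)\ge0$. At $k=3$ the bound $0.075$ follows from
$0.6-2.125d+13.35d^2>0$. The last inequality of \eqref{eq:A4} follows from
$10.7-21.7d+13.7d^2>0$.
\par
Next, we prove \eqref{eq:A5}. Since $T_*$ is decreasing in $k$, with $v=\sqrt K$
we have, for $k\ge v$,
$$T_*\le\frac{4v(8.8+\frac{53}{15}v^2)}{3\kappa^2m(3+v^2)}
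\le\frac{\min(3.912v+\frac4{15}v^3,\ 4.72v)}{\kappa^2m}\,.$$
If $v\le3$, then $\kappa^2m\ge(4+v^2)(4+v^2/6)$. The first inequality then follows
from $v^4-4v^3\ge-4v^2$ and $2.51-3.912v+1.6v^2>0$. If $v\le3\le k$, then
$(2.2\kappa^2+\frac43k^2)/(\kappa m+k^2)\le1.42$, so
$T_*\le1.263K/(\kappa^2(\kappa+1))$. The second inequality then follows from
$0.26\kappa^3-1.003\kappa^2-0.726\kappa+4.326>0$. If $v\ge3$, then
$v/\kappa^2\le3/13$ and $m\ge5.6$, so $T_*\le0.195$ and
$0.726/\kappa^2\le0.056$.
\par
The square of the left hand side of \eqref{eq:A6} is
$$\frac{d^2(14.89\kappa^2+17.16)+84.64d/m}{4(\kappa+1)^2}
\le3.73d^2+0.59d\le\Bigl(2d+\frac18\Bigr)^2\,.$$
\par
The first inequality of \eqref{eq:A7} is equivalent to
$2.4-0.05d-1.3d^2+0.75d^3+0.075d^4\ge0$, which is true. In the second, the two
terms in braces are at most $2.14+0.8d$ and $1.26+0.77d$, as one sees by clearing
denominators. The assertion then follows from
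$1.5-2.17d+0.1d^2+0.66d^3>0$ for $d\ge0$.
\end{proof}

\end{document}
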